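\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}

\begin{document}

\title{Exact phase space barriers near index two and higher index saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the co-dimension one invariant manifolds that separate different types of trajectory near an index $k$ saddle of an $n$ degree-of-freedom (DoF) Hamiltonian system. In reaction dynamics these barriers have been obtained for truncated, non-resonant normal forms and, for the full Hamiltonian, in the most unstable direction. We construct them for the full Hamiltonian in the other unstable directions as well, with arbitrary bath frequencies. For distinct exponents $\lambda_1,\ldots,\lambda_k$, we prove that every smooth Hamiltonian has $C^1$ barriers for mode $j$ if and only if $\lambda_j$ is not the difference of two exponents. For index two saddles we determine the optimal smoothness. If $\lambda_1/\lambda_2=a/b>1$ in lowest terms and $a\ge3$, the barriers for the stronger mode are $C^s$ for any $s<a$, those for the weaker mode are $C^s$ for any $s<a-1$, and the two saddle actions become exact integrals. Neither bound is attained when the resonant coupling is nonzero. Barriers can fail to exist only at the ratios $2:1$ and $1:1$. We also give an exact expression for the flux of hilltop crossing trajectories.
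\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The phase space formulation of transition state theory rests on invariant manifolds. Just above an index one saddle, each energy surface contains a normally hyperbolic invariant manifold (NHIM). Its stable and unstable manifolds have co-dimension one and separate reactive from nonreactive trajectories \cite{Uzer02,WSW08}. Normal forms are used to compute these objects, but their existence is guaranteed by theorems about the full equations of motion.

For a saddle of index $k\ge2$ the stable and unstable manifolds have co-dimension $k$, and they no longer separate the energy surface. Ezra and Wiggins \cite{EW09} showed that, for index two, this role passes to the four hypersurfaces $q_j=0$, $p_j=0$ of the Poincar\'e-Birkhoff normal form. These divide trajectories into sixteen classes and distinguish concerted from sequential isomerization. The analysis assumes that both the real exponents and the bath frequencies are non-resonant, and it applies to the normal form truncated at finite order. The hypersurfaces do not satisfy the hypotheses of the NHIM theorems, and their persistence in the full system was left as an open problem in ref.~\cite{EW09}.

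Collins, Ezra and Wiggins \cite{CEW11} extended the classification to index $k$ and constructed dividing surfaces, under the same assumptions. Haller et al.\ \cite{Haller10,Haller11} obtained co-dimension one invariant manifolds of the full system from a spectral gap. As noted by Nagahata et al.\ \cite{Nagahata13b}, that theory concerns the most unstable direction, whereas the reaction of interest may follow a weaker one. They also record a suggestion of Toda that resonance between reactive modes may destroy the boundaries.

In this paper we answer the persistence question. For distinct exponents and arbitrary bath frequencies we prove the following.
\begin{itemize}
\item The full system has $2k$ continuous functions, approximating $q_j$ and $p_j$, whose signs are exactly conserved. No non-resonance condition is required (Theorem~\ref{thm:barriers}).
\item Their zero sets are $C^1$ hypersurfaces unless $\lambda_j=\lambda_i-\lambda_l$ for some $i,l$. In that case there are Hamiltonians with no Lipschitz barrier for mode $j$ (Corollary~\ref{cor:criterion}).
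\item For index two, the saddle actions are exact integrals at every ratio $\lambda_1/\lambda_2\ne2$. The smoothness we obtain for the barriers and for the normal form coordinates is optimal at every rational ratio (Theorems~\ref{thm:integrals} and~\ref{thm:sharp}).
\end{itemize}

Our methods come from the theory of finitely smooth normal forms. Normalization along a center manifold goes back to Takens \cite{Takens71}; see also \cite{IY91,BK94}. Symplectic versions of the theory are due to Banyaga, de la Llave and Wayne \cite{BLW96} and to Bronstein and Kopanskii \cite{BK96}, who also simplify the resonant terms. Our preliminary Proposition~\ref{prop:nf} is a result of this known type. Theorem~\ref{thm:integrals} is closely related to \cite{BK96}, and its interest here lies in the sharp exponent.

The number $r(m)$ that measures the cost of removing a resonant monomial is that of Samovol's condition $S(k)$ \cite{Samovol79,BK94}. Samovol also found a sharp criterion for planar linearization \cite{Samovol89}. Without bath modes the equilibrium is hyperbolic, and the existence half of Corollary~\ref{cor:criterion}, for all modes together, follows from Belitskii's $C^1$ linearization theorem \cite{Belitskii78}. The basic obstruction is Hartman's \cite{Hartman60}.

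Two recent papers are also close to our subject. Kogelbauer and de la Llave \cite{KL26} obtain H\"older exponents of Samovol's form for resonant invariant manifolds. Their manifolds are tangent to purely stable subspaces, and they do not claim maximal smoothness. Lu et al.\ \cite{LXZZ26} linearize the normal dynamics of a partially hyperbolic system without non-resonance conditions, by a homeomorphism that is $C^1$ on the center manifold. A barrier contains stable, unstable and center directions together, and we need its smoothness in a full neighborhood. To our knowledge, the existence criterion in the presence of bath modes and the optimality results are new.

The paper is organized as follows. Section~\ref{sec:examples} defines barriers and gives two elementary systems that lack them. Section~\ref{sec:results} states the existence theorems for $n$ DoF, and Sec.~\ref{sec:construction} proves them. Optimality for index two is established in Sec.~\ref{sec:two}, and consequences for isomerization are drawn in Sec.~\ref{sec:isom}. Section~\ref{sec:summary} lists some remaining problems. The preliminary normal form is derived in the Appendix.

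\section{Barriers and resonances: Two elementary examples}
\label{sec:examples}

\subsection{Definition of a barrier}

Let $H$ be a $C^\infty$ Hamiltonian with an equilibrium of zero energy at the origin of $\mathbb{R}^{2n}$, and with quadratic part
\begin{equation}
H_2=\sum_{j=1}^k\lambda_jq_jp_j+\sum_{i=k+1}^n\frac{\omega_i}{2}\left(q_i^2+p_i^2\right),
\qquad \lambda_1>\cdots>\lambda_k>0,\quad \omega_i>0.
\label{H2}
\end{equation}
We write $q=(q_1,\ldots,q_k)$, $p=(p_1,\ldots,p_k)$ and $x=(x_1,\ldots,x_{2k})=(q,p)$ for the saddle variables, and $z$ for the bath variables. The saddle actions are $I_j=q_jp_j$. We allow $n=k$, and our sign convention is $\dot F=\{F,H\}$. For non-integer $s$, $C^s$ is the usual H\"older class. The class $C^{d,1}$ consists of functions whose $d$th derivatives are Lipschitz.

A \emph{barrier} for the coordinate $x_i$ is a graph $x_i=g(y)$ over a neighborhood of zero in the other $2n-1$ coordinates, with $g$ Lipschitz and $g(0)=0$, which trajectories cannot leave while they remain near the origin. By the implicit function theorem, this notion and the smoothness class of $g$ are unaffected by sufficiently smooth coordinate changes tangent to the identity. For $H=H_2$ the hyperplanes $q_j=0$ and $p_j=0$ are barriers.

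\subsection{A sum resonance}
\label{sec:hartman}

Suppose that $\lambda_i=\lambda_j+\lambda_l$ with $j\ne l$, and take $H=H_2+q_ip_jp_l$. The subspace on which only $q_i,q_j,p_l$ are nonzero is invariant. It carries Hartman's system \cite{Hartman60}:
\begin{equation}
\dot q_i=\lambda_iq_i,\qquad \dot p_l=-\lambda_lp_l,\qquad \dot q_j=\lambda_jq_j+q_ip_l .
\end{equation}
A barrier for $q_j$ would restrict to an invariant Lipschitz graph $q_j=g(q_i,p_l)$. Letting $t\to+\infty$ on $q_i=0$ gives $g(0,p_l)=0$. Letting $t\to-\infty$ on $p_l=0$, and using $\lambda_i>\lambda_j$, gives $g(q_i,0)=0$. Hence $|g|\le C\min(|q_i|,|p_l|)$.

Follow the trajectory on the graph from $(q_i,p_l)=(\xi,\varepsilon)$ until $q_i=\varepsilon$. The quantity $u=q_j/(q_ip_l)$ is bounded by $C/\varepsilon$ at both ends. But $\dot u=1$, and the transit time diverges as $\xi\to0^+$. There is therefore no barrier for $q_j$.

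\subsection{Equal exponents}
\label{sec:equal}

The assumption of distinct exponents in \eqref{H2} cannot be dropped. With $J=\frac12(q_3^2+p_3^2)$, consider
\begin{equation}
H=\lambda(I_1+I_2)+\omega J+J\,(q_1p_2-q_2p_1).
\end{equation}
On the invariant subspace $p_1=p_2=0$ the bath rotates with frequency $\omega$, and $q_1+iq_2$ is multiplied by $e^{(\lambda+iJ)t}$. Choose $J=\omega/2\ell$ with $\ell$ a large integer. Any trajectory with $q\neq0$, followed backward, crosses $q_2=0$ at intervals $\pi/J=2\pi\ell/\omega$. Successive crossings have the same $z$ and opposite signs of $q_1$. Thus no continuous invariant graph $q_1=g(y)$ passes through the origin. The same holds for $q_2$.

\section{Phase space geometry for the full $n$ DoF Hamiltonian}
\label{sec:results}

\subsection{Resonant monomials}

Put $\mu=(\lambda_1,\ldots,\lambda_k,-\lambda_1,\ldots,-\lambda_k)$. The \emph{weight} of a monomial $m=x^\alpha$ is $\mu\cdot\alpha$, its growth rate under the linear flow. A nonconstant monomial is \emph{primitive} if no other nonconstant monomial of the same weight divides it. Let $\calP_\nu$ be the set of primitive monomials of weight $\nu$.

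Each $\calP_\nu$ is finite by Dickson's lemma, which says that a set of monomials in finitely many variables, none dividing another, is finite. Every monomial of weight zero is a product of elements of $\calP_0$. Every monomial of weight $\nu\ne0$ is such a product times one element of $\calP_\nu$.

Following Samovol, define
\begin{equation}
r(x^\alpha)=\max_S\ \frac{\sum_{i\in S}\alpha_i|\mu_i|}{\max_{i\in S}|\mu_i|},
\label{rm}
\end{equation}
where $S$ runs over the nonempty subsets of $\{i:\alpha_i>0\}$ on which $\mu_i$ has constant sign. With $\min\emptyset=\infty$, set
\begin{subequations}
\begin{align}
r_j&=\min\{r(m): m\in\calP_{\lambda_j},\ m\ne q_j\},\qquad j=1,\ldots,k,\\
r_0&=\min\{r(m): m\in\calP_0,\ m\ne I_1,\ldots,I_k\}.
\end{align}
\end{subequations}
These numbers depend only on the $\lambda_j$. They are all infinite if the $\lambda_j$ are rationally independent.

We always have $r(m)\ge1$. The inequality is strict exactly when $m$ has degree at least two in $q$ or at least two in $p$. Apart from $q_j$, a monomial of weight $\lambda_j$ that fails this test has the form $q_ip_l$, and it is then primitive. Hence
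\begin{equation}
r_j\ge1,\quad\text{with equality if and only if }\lambda_j=\lambda_i-\lambda_l\text{ for some }i,l.
\label{rone}
\end{equation}
The case $l=j$ is included.

\subsection{Barriers and exact integrals}

\begin{theorem}
\label{thm:barriers}
Let $H$ have quadratic part \eqref{H2}, and choose $0<s_j<r_j$. On some neighborhood of the origin there are functions $Q_j,P_j$ of class $C^{s_j}$, differing from $q_j,p_j$ by $o(|x|+|z|)$, such that along all trajectories of $H$
\begin{equation}
\dot Q_j=\kappa_j^+Q_j,\qquad \dot P_j=-\kappa_j^-P_j,\qquad j=1,\ldots,k.
\label{QP}
\end{equation}
The functions $\kappa^\pm_j$ are continuous and equal $\lambda_j$ at the origin. Moreover:
\begin{enumerate}
\item[(a)] The signs of the $Q_j$ and $P_j$ define $4^k$ nonempty, open, locally invariant sets.
\item[(b)] The $Q_j$ vanish on the stable manifolds of the NHIMs, and the $P_j$ vanish on their unstable manifolds.
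\item[(c)] If $s_j\ge1$, then $Q_j=0$ and $P_j=0$ are barriers of class $C^{s_j}$. They are transverse to the energy surfaces $H=E\ne0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:criterion}
Fix $H_2$ as in \eqref{H2} and a mode $j$. If $\lambda_j$ is not of the form $\lambda_i-\lambda_l$, then every $H$ with quadratic part $H_2$ has barriers for $q_j$ and $p_j$ of class $C^s$, for some $s>1$. Otherwise there is a cubic $H$ with no barrier for $q_j$.
\end{corollary}

\begin{theorem}
\label{thm:integrals}
Suppose $r_0>2$, and let $1\le s<r_0-1$. There is a local symplectic diffeomorphism $\Phi$ of class $C^s$, tangent to the identity, such that
\begin{equation}
H\circ\Phi=h(z,I_1,\ldots,I_k)
\label{exactnf}
\end{equation}
with no remainder. The function $h$ can be taken to have any prescribed finite smoothness.
\end{theorem}

The bath dynamics in \eqref{exactnf} need not be integrable. Theorem~\ref{thm:barriers} also reaches cases that Theorem~\ref{thm:integrals} does not. For $\lambda=(7,6,5,4)$, for example, the monomial $q_1q_4p_2p_3$ gives $r_0<2$, while every $r_j$ with $j\geq1$ exceeds $1$.

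\section{Construction of the barriers and the integrals}
\label{sec:construction}

The starting point is the following normal form, which is proved in the Appendix.

\begin{proposition}
\label{prop:nf}
For each finite $N$ there are local symplectic coordinates of class $C^N$, tangent to the original ones, in which $H$ is a finite sum
\begin{equation}
H=\sum_{\mu\cdot\alpha=0}c_\alpha(z)\,x^\alpha,\qquad c_\alpha\in C^{N+1}.
\label{resnf}
\end{equation}
\end{proposition}

In these coordinates the NHIMs are the sets $\{x=0,\ H=E\}$ with $E>0$ small. Their stable and unstable manifolds lie in the invariant subspaces $q=0$ and $p=0$. An individual hyperplane $q_j=0$ need not be invariant, because $\dot q_j$ may contain other monomials of weight $\lambda_j$.

\subsection{Equations of motion for the primitive monomials}

We treat all monomials of a given weight together, as additional variables. Devices of this kind are familiar in normal form theory \cite{BK94,KL26}. Here the effect is to make the saddle dynamics linear over a slowly varying base.

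Replace $H$ by $\delta^{-2}H(\delta x,\delta z)$, with $\delta$ small. The coefficients of $H-H_2$ are then $O(\delta)$ in $C^{N+1}$ on bounded sets. Let $w$ be the vector consisting of $z$ and the elements of $\calP_0$. Let $M_i$ be the vector of elements of $\calP_{\mu_i}$, with first component $x_i$.

By \eqref{resnf}, the time derivative of a monomial is a combination of monomials of the same weight, with coefficients depending on $z$. Similarly, $\dot z$ involves only monomials of weight zero. Fixing a factorization of each monomial into primitive ones, we obtain
\begin{equation}
\dot w=\Omega w+G(w),\qquad \dot M_i=\big(\mu_i+\calA_i(w)\big)M_i,\quad i=1,\ldots,2k.
\label{lift}
\end{equation}
Here $\Omega$ is skew-symmetric: it generates the harmonic bath motion and is zero on the other components of $w$. We multiply $G$ and the matrices $\calA_i$ by a cutoff function equal to $1$ for $|w|\le2$. They are then $O(\delta)$ in $C^N$ on the whole space.

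We now regard $w,M_1,\ldots,M_{2k}$ as \emph{independent} variables. The polynomial map $(x,z)\mapsto(w,M)$ sends trajectories of $H$ near the origin to trajectories of \eqref{lift}. The solutions of \eqref{lift} have the form $M_i(t)=e^{\mu_it}\calB_i(t,w)M_i$, where $(w,M)$ is the initial point. Gronwall's inequality, applied to the successive variational equations, gives
\begin{equation}
|D_w^d\,w(t)|\le Ce^{\eta|t|}\quad(1\le d\le N),\qquad
|D_w^d\,\calB_i^{\pm1}|\le Ce^{\eta|t|}\quad(0\le d\le N),
\label{slow}
\end{equation}
where $\eta\to0$ as $\delta\to0$.

\subsection{Removal of a resonant monomial}

\begin{lemma}
\label{lem:key}
Let $m=x^\alpha$ have weight $\nu$ and degree at least two. Let $0<s<r(m)$ and $N\ge s+1$. Let $c(w)$ be $C^N$ with compact support, and let $\kappa(w)=\nu+O(\delta)$ in $C^N$. For small $\delta$ there is a $C^s$ function $\psi$ near the origin of phase space such that, along trajectories,
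\begin{equation}
\dot\psi=\kappa\psi+c\,m .
\label{cohom}
\end{equation}
It satisfies $|\psi|\le C|x|^{3/2}$, and its derivatives of order at most $s$ vanish on $x=0$. It vanishes on $q=0$ if $m$ contains some $q_i$, and on $p=0$ if $m$ contains some $p_i$.
\end{lemma}

\begin{proof}
We construct $\psi$ as a function of $(w,M)$ and then substitute the monomials. Increasing $s$ slightly, we may assume that it is not an integer. Let $S$ attain the maximum in \eqref{rm}. Reversing time if necessary, assume $\mu_i>0$ on $S$. Put
\begin{equation}
\mu_*=\max_{i\in S}\mu_i,\qquad \rho=\max_{i\in S}|M_i|^{1/\mu_i},
\end{equation}
so that $\sum_{i\in S}\alpha_i\mu_i=\mu_*r(m)$. We work in the region where $|w|$ and all $|M_i|$ are less than $1$.

Write $m(M)$ for the product of the first components of the $M_i$, raised to the powers $\alpha_i$. Let $\vartheta$ be a smooth function of $(M_i)_{i\in S}$ which equals $1$ if all these vectors have norm at most $1$, and vanishes if one of them has norm at least $2$. Define
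\begin{equation}
\psi=-\int_0^\infty e^{-\int_0^t\kappa(w(t'))\,dt'}\,c(w(t))\,\vartheta(M(t))\,m(M(t))\,dt .
\label{psi}
\end{equation}
On the invariant set $\rho=0$ the integrand is zero. For $\rho>0$, \eqref{slow} shows that on the support of the integrand
\begin{equation}
e^{\mu_it}|M_i|\le Ce^{\eta t}\quad(i\in S),\qquad\text{and hence}\qquad e^t\le C\rho^{-1-O(\eta)}.
\label{support}
\end{equation}
The range of integration is thus finite, and $\psi$ is $C^N$ where $\rho>0$. Shifting the initial point along a trajectory in \eqref{psi} gives \eqref{cohom}.

We next estimate derivatives. We have $m(M(t))=e^{\nu t}m(\calB M)$, and $e^{\nu t}$ cancels the exponential in \eqref{psi} up to a factor which, with its derivatives, is $O(e^{O(\eta)t})$. Since $|M_i|\le\rho^{\mu_i}$ on $S$, the integrand is bounded by $Ce^{O(\eta)t}\rho^{\mu_*r(m)}$.

By \eqref{slow} and \eqref{support}, a derivative with respect to $w$, or to $M_i$ with $i\notin S$, multiplies this bound by at most $Ce^{O(\eta)t}$. A derivative with respect to $M_i$, $i\in S$, either removes from $m$ a factor that was estimated by $\rho^{\mu_i}$, or produces a factor $e^{\mu_it}$ through $\vartheta$. In both cases the cost is at most $C\rho^{-\mu_*-O(\eta)}$. The factors $e^{O(\eta)t}$ and the length of the interval are $O(\rho^{-O(\eta)})$. As $s<r(m)$, for small $\delta$ we obtain
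\begin{equation}
|D^d\psi|\le C\rho^{\mu_*(s-d)},\qquad 0\le d\le N.
\label{derivs}
\end{equation}

Now $\rho^{\mu_*}\le\max_{i\in S}|M_i|$, which is at most the distance to the subspace $\rho=0$. Hence \eqref{derivs} shows that $\psi$ is $C^{d}$ for $d=\lfloor s\rfloor$, with all these derivatives vanishing on $\rho=0$.

For the H\"older estimate take two points $Y,Y'$ with $\rho(Y')\le\rho(Y)$. If $|Y-Y'|\ge\frac12\rho(Y)^{\mu_*}$, apply \eqref{derivs} at each point. Otherwise $\rho$ is bounded below by a fixed multiple of $\rho(Y)$ on the segment joining them, and we apply the mean value theorem and \eqref{derivs} at order $d+1$. In both cases
\[
|D^d\psi(Y)-D^d\psi(Y')|\le C|Y-Y'|^{s-d}.
\]

Finally, \eqref{psi} gives $|\psi|\le C\rho^{-O(\eta)}\prod_i|M_i|^{\alpha_i}$. In phase space $|M_i|\le C|x|$, while $\rho\ge|M_i|^{1/\mu_i}$ for $i\in S$. Thus $|\psi|\le C|x|^{|\alpha|-O(\eta)}\le C|x|^{3/2}$. On $q=0$ every monomial of positive weight vanishes, so $M_i=0$ for $i\le k$. This gives the assertion about $q=0$, and $p=0$ is treated in the same way.
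\end{proof}

\subsection{Proof of Theorem~\ref{thm:barriers}}

Take $N\ge\max_j s_j+1$. The first row of the equation for $M_j$ in \eqref{lift} is
\begin{equation}
\dot q_j=\kappa_j^+(w)\,q_j+\sum_{m\in\calP_{\lambda_j},\ m\ne q_j}c_m(w)\,m,\qquad \kappa_j^+=\lambda_j+O(\delta).
\end{equation}
Because the exponents are distinct, every $m$ in the sum has degree at least two, and $\kappa_j^+(0)=\lambda_j$. Apply Lemma~\ref{lem:key} to each term with $\kappa=\kappa_j^+$, and set
\begin{equation}
Q_j=q_j-\sum_m\psi_m .
\end{equation}
Then $\dot Q_j=\kappa_j^+Q_j$ and $Q_j=q_j+O(|x|^{3/2})$. The function $P_j$ is constructed from $\calP_{-\lambda_j}$. It has the same smoothness, since \eqref{rm} is symmetric in $q$ and $p$.

Equation \eqref{QP} conserves signs. Every sign pattern occurs at points where all $|x_i|$ are equal and small, which proves (a). Each monomial of weight $\lambda_j$ contains some $q_i$, and each of weight $-\lambda_j$ contains some $p_i$, which proves (b).

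If $s_j\ge1$, then $dQ_j=dq_j$ at the origin, and the implicit function theorem shows that $Q_j=0$ is a $C^{s_j}$ barrier. Suppose it is tangent to an energy surface at a point close to the origin. Both surfaces are invariant, so the tangency persists along the trajectory. At a point of tangency the Hamiltonian vector field of $H$ is parallel to that of $Q_j$, and so is nearly parallel to the $p_j$ axis. The linearized vector field is invertible and preserves this axis. The trajectory is therefore confined to a narrow cone about the axis, in which $|p_j|$ decays exponentially. It tends to the origin, and so $E=0$. The same argument in backward time applies to $P_j$. This proves (c). \qed

\subsection{Proof of Theorem~\ref{thm:integrals}}

We use Moser's deformation method \cite{Moser65}. Take $N\ge s+2$ and split \eqref{resnf} as $H=h+f$, where $h(z,I)$ collects the monomials that are products of the $I_j$. Each remaining monomial has a primitive factor other than the $I_j$, so
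\begin{equation}
f=\sum_{m\in\calP_0\setminus\{I_1,\ldots,I_k\}}c_m(w)\,m .
\end{equation}
We may cut off the $c_m$ away from the origin.

For $0\le\tau\le1$ the Hamiltonian $H_\tau=h+\tau f$ has the form \eqref{resnf}. The associated system \eqref{lift} is affine in $\tau$, and \eqref{slow} holds uniformly. Lemma~\ref{lem:key}, with $\kappa=0$ and exponent $s+1<r_0$, gives functions $\chi_\tau$, uniformly bounded in $C^{s+1}$, such that $\{\chi_\tau,H_\tau\}=f$. By \eqref{psi} and \eqref{derivs}, their derivatives of order at most $s+1$ are jointly continuous in $(\tau,x,z)$. Those of order at most two vanish on $x=0$.

The flow $\Phi_\tau$ of the time dependent Hamiltonian $\chi_\tau$ is therefore defined near the origin for $0\le\tau\le1$. It is symplectic, of class $C^s$ and tangent to the identity, and
\begin{equation}
\frac{d}{d\tau}\,H_\tau\circ\Phi_\tau=\big(f+\{H_\tau,\chi_\tau\}\big)\circ\Phi_\tau=0 .
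\label{moser}
\end{equation}
Thus $H\circ\Phi_1=h$. Undoing the scaling and composing with the coordinate change of Proposition~\ref{prop:nf} completes the proof. \qed

\section{Index two saddles: Optimal smoothness}
\label{sec:two}

\subsection{Dependence on the ratio of the exponents}

Let $k=2$. If $\lambda_1/\lambda_2$ is irrational, Theorems~\ref{thm:barriers} and~\ref{thm:integrals} hold with any finite smoothness. Suppose then that $\lambda_1/\lambda_2=a/b$, with $a>b\ge1$ coprime, and put
\begin{equation}
T_1=p_1^bq_2^a,\qquad T_2=q_1^bp_2^a .
\end{equation}
A monomial not divisible by $I_1$ or $I_2$ is determined by the pair $(e_1,e_2)$, where $e_j$ is the exponent of $q_j$ minus that of $p_j$. Two pairs have the same weight exactly when they differ by a multiple of $(b,-a)$. Discarding the monomials that are not primitive, we find
\begin{equation}
\calP_0=\{I_1,I_2,T_1,T_2\},\qquad
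\calP_{\lambda_1}=\{q_1,\ p_1^{b-1}q_2^a\},\qquad
\calP_{\lambda_2}=\{q_2,\ q_1^bp_2^{a-1}\}.
\end{equation}
Therefore
\begin{equation}
r_0=a,\qquad r_1=a,\qquad r_2=a-1 .
\end{equation}

The smoothness is governed by the numerator of the ratio. For $\lambda_1/\lambda_2=5/4$, for example, the usual spectral gap estimate gives $s<5/4$ for the stronger mode and gives nothing for the weaker one. Theorem~\ref{thm:barriers} gives $s<5$ and $s<4$.

Let $\gamma_j$ be the coefficient of $T_j$ in \eqref{resnf} at $z=0$. These coefficients can take any values, as the example $H_2+\gamma_1T_1+\gamma_2T_2$ shows.

\begin{theorem}
\label{thm:sharp}
Suppose that $k=2$, that $\lambda_1/\lambda_2=a/b$ as above, and that $H$ has been put in the form \eqref{resnf} with $N\ge a+b$. If $\gamma_1\ne0$, there is no barrier for $q_1$ of class $C^{a-1,1}$. If $\gamma_2\ne0$, there is no barrier for $q_2$ of class $C^{a-2,1}$.
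\end{theorem}

Exchanging $q$ with $p$ and reversing time gives the corresponding statements for $p_1$ and $p_2$, with $\gamma_1$ and $\gamma_2$ interchanged. The range $s<a-1$ in Theorem~\ref{thm:integrals} is also optimal when $\gamma_2\ne0$, since $\Phi$ maps the hyperplane $q_2=0$ to a barrier.

\subsection{Proof of Theorem~\ref{thm:sharp}}

As in Sec.~\ref{sec:hartman}, we compare the two ends of a long passage near the saddle. Let $j$ be the mode under consideration and $l$ the other one. Put $(A,B)=(b,a)$ if $j=1$, and $(A,B)=(a,b)$ if $j=2$. Then
\[
A\lambda_j=B\lambda_l,\qquad r_j=\max(A-1,B),\qquad T\equiv T_j=p_j^Aq_l^B,\qquad T'\equiv T_l=q_j^Ap_l^B .
\]
Write $H=F(z,I_1,I_2,T,T')$, and denote the partial derivatives with respect to $I_j,I_l,T,T'$ by $F_j,F_l,F_T,F_{T'}$. At the origin $F_j=\lambda_j$, $F_l=\lambda_l$ and $F_T=\gamma_j$. Where $p_j,q_l>0$, define
\[
u=\frac{q_j}{p_j^{A-1}q_l^B}=\frac{I_j}{T}.
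\]
Then $T'=I_j^AI_l^B/T$, and Hamilton's equations give
\begin{subequations}
\label{red}
\begin{align}
\dot q_l/q_l&=F_l+BF_{T'}\,I_j^AI_l^{B-1}/T,\\
\dot p_j/p_j&=-F_j-AF_{T'}\,I_j^{A-1}I_l^B/T,\\
\dot I_l&=B\,(F_{T'}T'-F_TT),\\
\dot u&=AF_T+u\,\big[F_j-(A-1)\,\dot p_j/p_j-B\,\dot q_l/q_l\big].
\end{align}
\end{subequations}
Suppose that $\gamma_j\neq0$ and that $q_j=g(z,p_j,q_l,p_l)$ is a barrier of class $C^{r_j-1,1}$.

\emph{The barrier contains the stable manifold.} In the coordinates $(z,p_j,q_l,p_l)$, the vector field on the barrier is the linear one plus a term whose Lipschitz constant is small near the origin. The Lipschitz form of the stable manifold theorem gives, for each small $(p_1,p_2)$, a trajectory on the barrier with these initial momenta which tends exponentially to the origin. It must lie in the stable manifold $\{q=0,\ z=0\}$ of the equilibrium. Hence $g(0,p_j,0,p_l)=0$.

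\emph{Passage near the saddle.} Fix a small $\varepsilon>0$, and put
\[
g_-(\xi)=g(0,\varepsilon,\xi,0),\qquad g_+(\zeta)=g(0,\zeta,\varepsilon,0).
\]
Start on the barrier at $z=0$, $p_j=\varepsilon$, $q_l=\xi$, $p_l=0$. All asymptotic estimates below refer to $\xi\to0^+$. Set
\begin{equation}
L=\log\frac1\xi,\qquad T_0=\varepsilon^A\xi^B,\qquad u_0=\frac{g_-(\xi)}{\varepsilon^{A-1}\xi^B},\qquad \Delta=T_0\,(|u_0|+L).
\end{equation}
Since $g_-(0)=0$, we have $\Delta=O(\xi L)$.

Fix a constant $K>|\gamma_j|\max(2A/\lambda_l,B)$. Consider the maximal time interval on which $t\le2L/\lambda_l$, $q_l\le\varepsilon$, the trajectory remains over the domain of $g$, and
\begin{equation}
\tfrac12T_0\le T\le2T_0,\qquad |u|\le2|u_0|+KL,\qquad |I_l|\le KT_0(1+t).
\label{boot}
\end{equation}
On this interval $I_j=O(\Delta)=O(\xi L)$ and $I_l=O(\xi^BL)$. Consequently, up to powers of $L$,
\[
\frac{I_j^AI_l^{B-1}}{T}\ \text{ and }\ \frac{T'}{T}\ \text{ are }O\big(\xi^{A+B(B-2)}\big),\qquad
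\frac{I_j^{A-1}I_l^B}{T}\ \text{ is }O\big(\xi^{A-1+B(B-1)}\big).
\]
Both exponents are at least $1$, because $(A,B)\ne(1,1)$. All three quantities are therefore $O(\xi^{1/2})$.

Each of $I_j,I_l,T,T'$ is $O(\Delta)$. The equation for $z$ thus differs by $O(\Delta)$ from that generated by $h_0(z)=F(z,0)$. Since $h_0\asymp|z|^2$ and $\dot h_0=O(|z|\Delta)$, we get $z=O(\Delta L)$. It follows that $F_j,F_l,F_T$ are within $O(\xi^{1/2})$ of their values at the origin. The bracket in the last equation of \eqref{red} is then $A\lambda_j-B\lambda_l+O(\xi^{1/2})=O(\xi^{1/2})$. Integrating \eqref{red} over a time $O(L)$ gives
\begin{subequations}
\label{passage}
\begin{gather}
q_l=\xi e^{\lambda_lt}(1+o(1)),\qquad p_j=\varepsilon e^{-\lambda_jt}(1+o(1)),\qquad T=T_0(1+o(1)),\\
I_l=-B\gamma_jT_0\,t\,(1+o(1)),\qquad u=u_0+A\gamma_jt+o(1+|u_0|).
\end{gather}
\end{subequations}
For small $\xi$ these estimates make all the inequalities \eqref{boot} strict. They also give $|p_l|=|I_l|/q_l\le C\varepsilon^A$, with $C$ independent of $\varepsilon$, so the trajectory stays well inside the domain of $g$. The interval therefore ends when $q_l=\varepsilon$. This happens at time $L/\lambda_l+O(1)$, when $p_j$ has a value $\zeta\asymp\xi^{B/A}$.

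\emph{Comparison of the two ends.} At the final time $z$ and $p_l$ are $O(\Delta L)$. Since $g$ is Lipschitz, $q_j=g_+(\zeta)+O(\Delta L)$. On dividing by $\zeta^{A-1}\varepsilon^B=T/\zeta$, the error becomes $O(\zeta L(|u_0|+L))=o(1+|u_0|)$. Together with \eqref{passage}, this yields
\begin{equation}
u_1\equiv\frac{g_+(\zeta)}{\zeta^{A-1}\varepsilon^B}=u_0\,(1+o(1))+\frac{A\gamma_j}{\lambda_l}\,L+O(1).
\label{match}
\end{equation}

As $r_j\ge B$, the function $g_-$ is a polynomial of degree less than $B$ plus $O(\xi^B)$, and the constant term is zero. Hence either $u_0$ is bounded, or $|u_0|\asymp\xi^{-i}$ for an integer $1\le i\le B-1$. As $r_j\ge A-1$, Taylor's formula for $g_+$ shows likewise that either $u_1$ is bounded, or $|u_1|\asymp\zeta^{-i'}\asymp\xi^{-i'B/A}$ for a positive integer $i'$.

If $u_0$ is bounded, \eqref{match} gives $|u_1|\asymp L$, which fits neither alternative. If $|u_0|\asymp\xi^{-i}$, then \eqref{match} forces $iA=i'B$. Since $A$ and $B$ are coprime, $B$ divides $i$, which is impossible. \qed

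\subsection{The $2:1$ resonance and the proof of Corollary~\ref{cor:criterion}}

When $\lambda_1=2\lambda_2$ and $\gamma_2\ne0$, Theorem~\ref{thm:sharp} excludes every barrier for $q_2$. The sixteen invariant classes of Theorem~\ref{thm:barriers} still exist, but the boundary $Q_2=0$ is not a Lipschitz graph over the other coordinates.

This occurs for ordinary potentials. In terms of the configuration coordinates $\bar q_j=(q_j-p_j)/\sqrt2$, a term $\beta\,\bar q_1\bar q_2^{\,2}$ in the potential contributes $2^{-3/2}\beta\,q_1p_2^2$ to $H$. A symplectic map tangent to the identity changes the cubic terms by a Poisson bracket with $H_2$, and such a bracket contains no multiple of $q_1p_2^2$. For a standard kinetic energy we therefore have $\gamma_2=2^{-3/2}\beta$. An arbitrarily weak coupling of this form destroys the barrier.

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
The first assertion follows from \eqref{rone} and Theorem~\ref{thm:barriers}. Suppose $\lambda_j=\lambda_i-\lambda_l$. If $l\ne j$, use the example of Sec.~\ref{sec:hartman}. If $l=j$, take $H=H_2+q_ip_j^2$. A barrier for $q_j$ would restrict to one on the invariant subspace of the modes $i$ and $j$, contrary to Theorem~\ref{thm:sharp}.
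\end{proof}

\section{Index two saddles and concerted isomerization}
\label{sec:isom}

Let $k=2$ and $\lambda_1/\lambda_2\ne1,2$. In the coordinates of Theorem~\ref{thm:integrals} the full equations of motion for the saddle variables are
\begin{equation}
\dot q_j=\Lambda_jq_j,\qquad \dot p_j=-\Lambda_jp_j,\qquad \Lambda_j=\frac{\partial h}{\partial I_j}>0 .
\end{equation}
The rates $\Lambda_j$ vary with the bath motion, but $I_1$ and $I_2$ are constant.

\subsection{Classification of trajectories}

The symbol $(f_1f_2;i_1i_2)$ of ref.~\cite{EW09} is given by $f_j=\operatorname{sgn}q_j$ and $i_j=-\operatorname{sgn}p_j$. It is now an invariant of the true trajectory while that trajectory remains near the saddle.

Define $\bar q_j=(q_j-p_j)/\sqrt2$ in the new coordinates, so that $\dot{\bar q}_j=\Lambda_j(q_j+p_j)/\sqrt2$. If $I_j>0$, then $\bar q_j$ is strictly monotonic and cannot recross zero. If $I_j<0$, it never vanishes. The concerted, or hilltop crossing, trajectories are those with $I_1,I_2>0$. They exist only for $E>0$, since for them $h(z,I)>h(z,0)\ge0$.

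\subsection{Flux of hilltop crossing trajectories}

Consider the class $(++;--)$, for which all $q_j$ and $p_j$ are positive. On the section $\bar q_1=0$, the variable $\theta=\frac12\log(q_2/p_2)$ measures how far the crossing in mode 2 leads that in mode 1. At energy $E$ the section is parametrized by $(\theta,I_2,z)$, subject to $I_2>0$ and $h(z,0,I_2)<E$. The symplectic form restricts to $d\theta\wedge dI_2$ plus the bath form.

The flux through a section is its symplectic volume \cite{MacKay90,WW04}. For fixed $\Theta$ and sufficiently small $E>0$, the flux of trajectories of this class with $|\theta|\le\Theta$ is therefore exactly
\begin{equation}
2\Theta\int_0^\infty V(E,I_2)\,dI_2,\qquad V(E,I_2)=\operatorname{vol}\{z: h(z,0,I_2)<E\},
\end{equation}
where only points in the neighborhood of the saddle are counted.

Ezra and Wiggins asked whether the bath volume $V(E,0)$ enclosed by the NHIM has a chemical meaning. In these coordinates it is the density of concerted flux, per unit $\theta$ and per unit $I_2$, at the barrier $I_2=0$.

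\section{Summary and Conclusions}
\label{sec:summary}

We have shown that the division of trajectories into $4^k$ classes near an index $k$ saddle holds for the full Hamiltonian whenever the exponents are distinct. The boundaries for mode $j$ can be chosen to be $C^1$ hypersurfaces for every Hamiltonian precisely when $\lambda_j$ is not a difference of two exponents. Resonances among the bath frequencies play no part. For index two, the geometry proposed in ref.~\cite{EW09} is exact at all ratios except $1:1$ and $2:1$, and we have found its optimal smoothness at each rational ratio.

Several questions remain.

\begin{description}
\item[Optimal smoothness for higher index.] For $k\ge3$ the criterion for the existence of $C^1$ barriers is sharp. We do not claim that the exponents $r_j>1$ are always optimal.

\item[Size of the neighborhood.] The neighborhood depends on $H$ and on the smoothness requested. We have not estimated how it shrinks as a low order resonance is approached.

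\item[Uniqueness and globalization.] The barriers and the coordinate $\theta$ depend on the cutoff functions used. Nagahata et al.\ \cite{Nagahata13a} found that normal form boundaries need not coincide with those that determine the final destination of a trajectory. Our results are local and do not remove this distinction. It would be useful to know when the freedom in the construction can be used to match prescribed product regions.
\end{description}

\appendix

\section{The resonant normal form along the center manifold}

We prove Proposition~\ref{prop:nf}, following the general scheme of \cite{Takens71,IY91,BK96,BLW96}. We use the center manifold theorem in the following form \cite{Vanderbauwhede89}. At an equilibrium of a $C^{d}$ vector field, $1\le d<\infty$, there is a locally invariant $C^d$ manifold tangent to the spectral subspace of the eigenvalues on the imaginary axis.

Below, ``smooth'' means of a finite class that can be made as high as we wish by shrinking the neighborhood. Each step loses finitely many derivatives, and the number of steps depends only on $N$ and $H_2$.

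\subsection{Terms of degree one and two in $x$}

Let $W^c$ be a smooth center manifold. It is symplectic near the origin, and we choose Darboux coordinates $z$ on it that agree to first order with the bath variables. The restriction $h_0$ of $H$ to $W^c$ has a nondegenerate minimum. Small trajectories on $W^c$ therefore remain small for all time.

The symplectic complement of $TW^c$ is invariant under the linearized flow. The induced flow on its projectivization has an equilibrium at the direction of the $x_i$ axis over the origin. The eigenvalues along the fiber are $\mu_l-\mu_i\ne0$, $l\neq i$, so a center manifold of this equilibrium is a graph over $W^c$. We obtain smooth vectors $e_i(z)$, equal to the coordinate vectors at $z=0$, which the flow $\phi^t$ transports according to
\begin{equation}
D\phi^t\,e_i(z)=\exp\Big(\int_0^t\mu_i(z(t'))\,dt'\Big)\,e_i(z(t)),\qquad \mu_i(0)=\mu_i .
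\end{equation}
The flow preserves symplectic products, and $z(t)$ stays small. Letting $t\to\pm\infty$ shows that $e_i$ and $e_l$ are symplectically orthogonal unless $\mu_i+\mu_l=0$. After rescaling, they form a symplectic frame.

The map $(x,z)\mapsto W^c(z)+\sum_ix_ie_i(z)$ thus has a symplectic derivative at each point of $x=0$. The difference between the pulled back symplectic form and the standard one has a primitive that is $O(|x|^2)$. Moser's proof of the Darboux theorem removes this difference by a map equal to the identity to first order on $x=0$.

In the resulting symplectic coordinates, $x=0$ is invariant and the linearized flow along it preserves each $x_i$ axis. Hence
\begin{equation}
H=h_0(z)+\sum_{j=1}^k\lambda_j(z)\,q_jp_j+O(|x|^3),\qquad\lambda_j(0)=\lambda_j .
\end{equation}

\subsection{Terms of nonzero weight}

Let $c(z)x^\alpha$ be a term in the Taylor expansion of $H$ in $x$, with $|\alpha|\ge3$ and $\mu\cdot\alpha\ne0$. Let $\nu(z)$ be its weight computed with the $\lambda_j(z)$. The time one map of the Hamiltonian $v(z)x^\alpha$ changes $H$ by
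\[
-\big(\{v,h_0\}+\nu(z)v\big)\,x^\alpha+O(|x|^{|\alpha|+1}).
\]
The term is removed if $\{v,h_0\}+\nu v=c$. This equation says that the graph of $v$ is invariant for the system
\[
\dot z=\{z,h_0\},\qquad \dot v=c(z)-\nu(z)v .
\]
Since $\nu(0)\ne0$, a center manifold of the equilibrium $z=0$, $v=c(0)/\nu(0)$ is such a graph.

Proceeding degree by degree, for any prescribed $K$ we reach $H=H^0+f$. Here $H^0$ has the form \eqref{resnf}, and $|D^df|\le C|x|^{K-d}$ for $d\le N+1$.

\subsection{The remainder}

Scale by $\delta$ as in Sec.~\ref{sec:construction}. Multiply $H^0-H_2$ and $f$ by a product of cutoff functions in $x$ and in $z$, each equal to $1$ near zero. The flows $\phi_\tau^t$ of $H_\tau=H^0+\tau f$, $0\le\tau\le1$, are then complete. For small $\delta$ they satisfy
\begin{equation}
\dot x_i=\mu_ix_i+O(\delta|x|),\qquad |D^d\phi_\tau^t|\le Ce^{d\Gamma|t|}\quad(1\le d\le N+1),
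\end{equation}
where $\Gamma$ depends only on $H_2$.

The cone $|p|\le2|q|$ is forward invariant, and in it $|q|$ grows at a rate of at least $\lambda_k/2$. If a trajectory lies in this cone at a time $t<0$, it follows that
\[
|x(t)|\le\sqrt5\,e^{-\lambda_k|t|/2}\,|x(0)|.
\]
The same bound holds if it lies in the cone $|q|\le2|p|$ at a time $t>0$.

Using a smooth partition of unity on $x\ne0$ that is homogeneous of degree zero, write $f=f_++f_-$, with $f_+$ supported in the first cone and $f_-$ in the second. Both parts satisfy $|D^df_\pm|\le C|x|^{K-d}$. Define
\begin{equation}
\chi_\tau=\int_{-\infty}^0f_+\circ\phi_\tau^t\,dt-\int_0^\infty f_-\circ\phi_\tau^t\,dt .
\end{equation}
Near the origin, the derivatives of the integrands of order $d\le N+1$ are bounded by
\[
C|x|^{K-d}\exp\big[\big(d\,\Gamma-(K-d)\lambda_k/2\big)|t|\big].
\]
Choose $K>(N+1)(1+2\Gamma/\lambda_k)$. Then $\chi_\tau$ is $C^{N+1}$, its derivatives depend continuously on $\tau$ and vanish on $x=0$, and $\{\chi_\tau,H_\tau\}=f$. By \eqref{moser}, the flow of $\chi_\tau$ gives a $C^N$ symplectic map, tangent to the identity, that transforms $H$ into $H^0$ near the origin. \qed

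\end{document}
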